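\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[letterpaper, top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\ts}{\textsc{T}}
\newcommand{\ls}{\textsc{L}}
\newcommand{\qs}{\textsc{Q}}
\newcommand{\conv}{\mathrm{conv}}

\title{Visibility Sets, Empty Red-Red-Blue Triangles, and\\ Two-Colored Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Given $r$ red and $b$ blue points in general position in the plane, we consider the empty triangles with two red vertices and one blue vertex. The red points divide the plane around each blue point $z$ into wedges, and all but at most one of these wedges contain such a triangle. When the wedge has few blue points, the triangle either has $z$ as a vertex or has a side that is visible from $z$. By comparing what two blue points see in each other's direction, we prove that there are at least $b(3r-2b-1)/6$ of these triangles.

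For $r=b=n$ this gives $n(n-1)/6$ triangles, improving on the previous bound of $\Omega(n^{3/2})$. We deduce that $n$ red and $n$ blue points in general position in $\mathbb{R}^d$ determine $\Omega(n^d)$ empty simplices with exactly $j$ red vertices, for every $1\leq j\leq d$. Both bounds are tight up to constant factors. They prove two conjectures of D\'iaz-B\'a\~nez, Fabila-Monroy, and Urrutia, one on triangles in the plane and one on balanced tetrahedra in $\mathbb{R}^3$.
\end{abstract}

\section{Introduction}

Let $S$ be a finite subset of $\mathbb{R}^d$ in general position, meaning that no $d+1$ of its points lie on a hyperplane. A $d$-simplex with vertices in $S$ is empty if it contains no other point of $S$. Suppose that $r$ points of $S$ are red and the other $b$ are blue. We write $f_{d,j}(r,b)$ for the minimum, over all such colored sets, of the number of empty $d$-simplices with exactly $j$ red vertices. There are sets of $N$ points with only $O(N^d)$ empty simplices (see Katchalski and Meir~\cite{Katchalski1988} for the plane, and B\'ar\'any and F\"uredi~\cite{Barany1987} for every $d$), so $f_{d,j}(n,n)=O(n^d)$. The question is whether a given color pattern can be much rarer than this.

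A monochromatic pattern can be avoided altogether in the plane, as $f_{2,3}(n,n)=0$ (see~\cite{Chao2024}). For this reason, red and blue triangles are usually counted together. That problem was introduced by Aichholzer et al.~\cite{Aichholzer2009}, and was studied further in~\cite{Pach2013} and, in higher dimensions, in~\cite{Aichholzer2014}. Here we are concerned with the patterns that use both colors.

In the plane, every red-blue pair is a side of an empty triangle, so the two mixed patterns together occur quadratically often. It is harder to show that each of them does. D\'iaz-B\'a\~nez, Fabila-Monroy, and Urrutia~\cite{DiazBanez2021} proved that $f_{2,2}(n,n)=\Omega(n^{3/2})$, and deduced that $f_{3,2}(n,n)=\Omega(n^{5/2})$. They conjectured that these two functions are quadratic and cubic, respectively (Conjectures 2.4 and 2.3 in the arXiv version). Chao, Dong, and Wu~\cite{Chao2024} also asked for the order of $f_{2,2}(n,n)$, and proved that $f_{2,2}(r,b)=\Omega(r^{3/2})$ whenever $b\geq r$. To our knowledge, the exponents $3/2$ and $5/2$ have not been improved since.

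In this paper we prove both conjectures. Our main result (Theorem~\ref{planar_theorem}) is the inequality
\[f_{2,2}(r,b)\geq \tfrac{1}{6}\,b\,(3r-2b-1).\]
From it we obtain $f_{d,j}(n,n)=\Theta(n^d)$ for every $d\geq 2$ and $1\leq j\leq d$. When each color is required to appear at least twice in the simplex, we also determine the order of $f_{d,j}(r,b)$ with no restriction on the ratio $r/b$ (Corollary~\ref{simplices_corollary}).

The proof has parallels with the recent work of Nicol\'as~\cite{Nicolas2026} on empty pentagons. He examines quadratically many wedges, and shows that each one contains an empty pentagon that either passes through the apex or has an edge visible from the apex. (A similar alternative is used by Astudillo-Marb\'an and Sol\'e-Pi~\cite{Astudillo2026}.) The difficulty is that a single edge may be visible from many apices. He deals with it by showing that a visible point yields a new empty polygon unless it is in an exceptional position, and by using the angular order around an endpoint of the edge to count the exceptions. Our argument for colored triangles has analogous steps. Our count of the blue points in the wedges refines the discrepancy arguments of~\cite{Aichholzer2009,Chao2024,DiazBanez2021}. The new ingredient is to pair a wedge at a blue point $z$ with a wedge at another blue point $p$, where each wedge contains the apex of the other. Such a pair produces an empty quadrilateral, and the exceptions are the quadrilaterals that are not convex.

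\section{Visibility Sets and Wedges at a Blue Point}

In Sections 2--4, $S=R\cup B$ is a set in general position in $\mathbb{R}^2$, where $R$ consists of $r\geq 2$ red points and $B$ consists of $b\geq 1$ blue points. We write $\conv(z_1,\ldots,z_k)$ for the convex hull of the points $z_1,\ldots,z_k$. The set of empty triangles of $S$ with two red vertices and one blue vertex is denoted $\ts$. For $z\in B$, the set of triangles in $\ts$ whose blue vertex is $z$ is denoted $\ts(z)$, so that $\sum_{z\in B}|\ts(z)|=|\ts|$.

For distinct points $p$ and $q$, let $\mc{L}(p,q)$ be the line through them, directed from $p$ to $q$. Let $\mc{H}^+(p,q)$ and $\mc{H}^-(p,q)$ be the open half-planes on its left and on its right. Following~\cite{Nicolas2026}, the visibility set $V(p,q)$ consists of the points $z\in S\cap\mc{H}^+(p,q)$ for which $\conv(p,q,z)$ is empty. We say that the segment $pq$ is visible from $z$ if $z\in V(p,q)\cup V(q,p)$.

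Let $D$ be the set of pairs $(p,v)\in B\times R$ such that $pv$ is a side of some triangle in $\ts$. Each triangle in $\ts$ has two sides of this kind, so
\begin{equation}
|D|\leq 2|\ts|.
\label{D_bound}
\end{equation}

Fix a blue point $z$. The rays from $z$ through the red points divide the plane into $r$ regions, which we call the wedges at $z$. By general position, every other blue point lies in the interior of exactly one of them. No wedge has angle $\pi$, and at most one has a larger angle. A wedge with angle less than $\pi$ is called narrow. If the two rays bounding a narrow wedge pass through the red points $v$ and $v'$, we call $v$ and $v'$ the ends of the wedge, and we call $\conv(z,v,v')$ its triangle. Note that all points of $S$ in the interior of this triangle are blue.

Our first theorem is the counterpart, for colored triangles, of the extension of Harborth's theorem given in~\cite{Nicolas2026}.

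\begin{theorem}
Consider a narrow wedge at $z\in B$ with ends $v$ and $v'$, and let $k$ be the number of points of $S$ in the interior of its triangle.
\begin{itemize}
\item If $k=0$, then $\conv(z,v,v')\in\ts(z)$.
\item If $k\geq 1$, then there exists a blue point $p$ in the interior of $\conv(z,v,v')$ such that $\conv(p,v,v')\in\ts$ and at least $3-k$ of the two sides $pv$ and $pv'$ are visible from $z$.
\end{itemize}
\label{wedge_theorem}
\end{theorem}

\begin{proof}
The first statement holds by definition. Suppose $k\geq 1$, and among the $k$ interior points choose $p$ as close as possible to $\mc{L}(v,v')$. A point of $S$ in the interior of $\conv(p,v,v')$ would be closer to this line. Hence, $\conv(p,v,v')$ is empty, and it belongs to $\ts$ because $p$ is blue.

Each of the other $k-1$ interior points lies in exactly one of the triangles $\conv(z,p,v)$ and $\conv(z,p,v')$. Therefore, at least $2-(k-1)=3-k$ of these two triangles are empty.
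\end{proof}

For every narrow wedge whose triangle is not empty, we fix one point $p$ as in Theorem~\ref{wedge_theorem} and call it the guard of the wedge. A link is an ordered triple $(z,p,v)$ such that:
\begin{itemize}
\item $z\in B$, and $p$ is the guard of a wedge at $z$.
\item $v$ is an end of that wedge.
\item The segment $pv$ is visible from $z$.
\end{itemize}
The set of all links is denoted $\ls$. Note that $(p,v)\in D$ for every link $(z,p,v)$, by Theorem~\ref{wedge_theorem}. We now add up the contributions of all the wedges.

\begin{theorem}
$|\ls|\geq b(3r-b-2)-3|\ts|$.
\label{links_theorem}
\end{theorem}

\begin{proof}
Fix $z\in B$. There are at least $r-1$ narrow wedges at $z$, and at most $|\ts(z)|$ of them have an empty triangle. Let $k_1,\ldots,k_h$ be the numbers of interior points in the triangles of the other narrow wedges, so that $h\geq r-1-|\ts(z)|$. These triangles have disjoint interiors, and their interior points belong to $B-\{z\}$. Hence, $\sum_{i=1}^h k_i\leq b-1$.

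Distinct wedges at $z$ have distinct guards. Thus, by Theorem~\ref{wedge_theorem}, the number of links whose first entry is $z$ is at least
\[\sum_{i=1}^h(3-k_i)\geq 3\left(r-1-|\ts(z)|\right)-(b-1)=3r-b-2-3|\ts(z)|.\]
The theorem follows by summing over the $b$ choices of $z$.
\end{proof}

\section{Opposite Links and Empty Quadrilaterals}

Theorem~\ref{links_theorem} does not by itself give a lower bound on $|\ts|$, since many links $(z,p,v)$ may share the same pair $(p,v)\in D$. To get around this, we look for two links that run in opposite directions between the same two blue points.

We call a link $(z,p,v)$ positive if $v\in\mc{H}^+(z,p)$, and negative if $v\in\mc{H}^-(z,p)$. Two links of the form $(z,p,v)$ and $(p,z,u)$ are opposite if they have the same sign. Since $\mc{H}^+(p,z)=\mc{H}^-(z,p)$, this means that $u$ and $v$ lie on different sides of $\mc{L}(z,p)$. Let $\qs$ be the set of unordered pairs of opposite links.

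\begin{lemma}
$|\qs|\geq b(3r-2b-1)-3|\ts|$.
\label{opposite_lemma}
\end{lemma}

\begin{proof}
A link $(z,p,v)$ is determined by $z$, $p$, and its sign. Indeed, only one wedge at $z$ contains $p$, and the two ends of this wedge lie on different sides of $\mc{L}(z,p)$ because $p$ is in the interior of its triangle.

Now classify each link $(z,p,v)$ by the unordered pair $\{z,p\}$ and by its sign. There are $2\binom{b}{2}=b(b-1)$ classes. Each class has at most two links, and if it has two, then they are opposite. Therefore, $|\ls|\leq b(b-1)+|\qs|$. By Theorem~\ref{links_theorem},
\[|\qs|\geq b(3r-b-2)-3|\ts|-b(b-1)=b(3r-2b-1)-3|\ts|.\qedhere\]
\end{proof}

Let $(z,p,v)$ and $(p,z,u)$ be opposite links. The triangles $\conv(z,p,v)$ and $\conv(z,p,u)$ are empty and lie on different sides of $\mc{L}(z,p)$. Their union is therefore a simple quadrilateral with consecutive vertices $z,v,p,u$, and it contains no other point of $S$. Its interior angles at $u$ and $v$ are less than $\pi$, and none of its angles equals $\pi$. Hence, either the quadrilateral is convex, or exactly one of its two blue vertices has an interior angle larger than $\pi$. Let $\qs_1$ be the set of pairs in $\qs$ whose quadrilateral is convex, and let $\qs_2=\qs-\qs_1$. We bound these two sets separately.

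\begin{theorem}
$|\qs_1|\leq|\ts|$.
\label{convex_theorem}
\end{theorem}

\begin{proof}
Let $I$ be the set of ordered pairs of opposite links whose quadrilateral is convex, so that $|I|=2|\qs_1|$. Define a function $g$ on $I$ by
\[g\big((z,p,v),(p,z,u)\big)=(z,v,u).\]
By convexity, $\conv(z,v,u)$ is contained in the quadrilateral and does not contain $p$, so $\conv(z,v,u)\in\ts$. A triangle in $\ts$ can be written as a triple with its blue vertex first in two ways. Hence, $g$ takes at most $2|\ts|$ values.

It remains to show that $g$ is injective, that is, that $p$ can be recovered from $(z,v,u)$. Since $zv$ is a side of a convex quadrilateral with vertices $z,v,p,u$, the points $p$ and $u$ lie on the same side of $\mc{L}(z,v)$. The wedge at $z$ that contains $p$ is narrow and has $v$ as an end. It is therefore the wedge that adjoins the ray from $z$ through $v$ on the side where $u$ lies. This wedge depends only on $(z,v,u)$, and $p$ is its guard. Thus, $2|\qs_1|=|I|\leq 2|\ts|$.
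\end{proof}

In the non-convex case we may not obtain a new triangle. However, the angular order around $p$ shows that a pair $(p,v)\in D$ can be responsible for this case only once, no matter how many points see it.

\begin{theorem}
$|\qs_2|\leq|D|$.
\label{nonconvex_theorem}
\end{theorem}

\begin{proof}
Given a pair in $\qs_2$, write its links as $(z,p,v)$ and $(p,z,u)$, where $p$ is the vertex with interior angle larger than $\pi$. Assign to it the pair $(p,v)$, which belongs to $D$ because $(z,p,v)$ is a link. We show that $z$ and $u$ can be recovered from $(p,v)$.

Let $\rho$ be the ray from $p$ that points directly away from $v$. Rotate a ray about $p$ through the interior angle of the quadrilateral, starting at $v$, passing $z$, and ending at $u$. Since $\angle vpz<\pi$ and $\angle vpz+\angle zpu>\pi$, the rotating ray coincides with $\rho$ after it passes $z$ and before it reaches $u$. Hence, $\rho$ lies inside the angle $\angle zpu$.

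Since $(p,z,u)$ is a link, there is a narrow wedge $W$ at $p$ with guard $z$ that has $u$ as an end. This wedge contains the whole angle $\angle zpu$, so $\rho$ passes through its interior. Therefore, $(p,v)$ determines $W$. It then determines $z$, which is the guard of $W$. Finally, it determines $u$, which is the end of $W$ separated from $v$ by $\mc{L}(z,p)$.
\end{proof}

\section{The $\Omega(n^2)$ Lower Bound for Red-Red-Blue Triangles}

The planar result follows by comparing the lower bound on $|\qs|$ from Lemma~\ref{opposite_lemma} with the upper bounds from Theorems~\ref{convex_theorem} and~\ref{nonconvex_theorem}.

\begin{theorem}
For all $r\geq 2$ and $b\geq 1$, every set of $r$ red and $b$ blue points in general position in the plane determines at least
\[\tfrac{1}{6}\,b\,(3r-2b-1)\]
empty triangles with two red vertices and one blue vertex.
\label{planar_theorem}
\end{theorem}

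\begin{proof}
By Theorem~\ref{convex_theorem}, Theorem~\ref{nonconvex_theorem}, and~\eqref{D_bound}, we have $|\qs|=|\qs_1|+|\qs_2|\leq|\ts|+|D|\leq 3|\ts|$. By Lemma~\ref{opposite_lemma},
\[b(3r-2b-1)-3|\ts|\leq|\qs|\leq 3|\ts|,\]
so $6|\ts|\geq b(3r-2b-1)$.
\end{proof}

\begin{corollary}
$\frac{1}{6}n(n-1)\leq f_{2,2}(n,n)\leq 2.43\,n^2+o(n^2)$.
\label{planar_corollary}
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{planar_theorem} with $r=b=n$. For the upper bound, B\'ar\'any and Valtr~\cite{Barany2004} constructed sets of $N$ points in general position with at most $1.6196N^2+o(N^2)$ empty triangles. Take $N=2n$, color a uniformly random set of $n$ of these points red, and color the others blue. A given triangle has exactly two red vertices with probability $n\binom{n}{2}/\binom{2n}{3}=\frac{3}{8}+o(1)$. Since $\frac{3}{8}\cdot 4\cdot 1.6196<2.43$, some coloring attains the stated bound.
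\end{proof}

\section{The $\Omega(n^d)$ Lower Bound for Two-Colored Simplices}

In this section, $S$ is a set of $r$ red and $b$ blue points in general position in $\mathbb{R}^d$. We reduce to the planar case by fixing $d-2$ vertices of the simplex and projecting from them. For $d=3$ this reduction is due to~\cite{DiazBanez2021}, and projections are also used for monochromatic simplices in~\cite{Aichholzer2014}. We need the following form of the ham sandwich theorem (see~\cite[Section 3.1]{Matousek2003}): for any three finite sets in $\mathbb{R}^3$, there is a plane such that each of its two open sides contains at most half of the points of each set.

\begin{lemma}
Let $d\geq 3$, suppose $r,b\geq d$, and let $F\subseteq S$ with $|F|=d-2$. Then there exist a set $S'\subseteq S-F$ and an injective function $\varphi:S'\rightarrow\mathbb{R}^2$ such that:
\begin{itemize}
\item $\varphi(S')$ is in general position.
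\item The numbers $r'$ and $b'$ of red and blue points of $S'$ satisfy $r'\geq\frac{r-d}{2}-2$ and $\frac{b-d}{2}-2\leq b'\leq\frac{b}{2}$.
\item If $\varphi(y_1),\varphi(y_2),\varphi(y_3)$ span an empty triangle of $\varphi(S')$, then $F\cup\{y_1,y_2,y_3\}$ spans an empty simplex of $S$.
\end{itemize}
\label{projection_lemma}
\end{lemma}

\begin{proof}
The affine hull of $F$ has dimension $d-3$, so it is the zero set of a surjective affine map $\psi:\mathbb{R}^d\rightarrow\mathbb{R}^3$. Any three points of $S-F$, together with $F$, are affinely independent. Hence, their images under $\psi$ are linearly independent.

Apply the ham sandwich theorem to the image of the red points of $S-F$, the image of the blue points of $S-F$, and the set $\{0\}$. The resulting plane passes through $0$, so it is the kernel of a linear function $\lambda$, and it contains at most two points of $\psi(S-F)$. Let
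\[S'=\{y\in S-F:\lambda(\psi(y))>0\}.\]
Of the points of each color in $S-F$, the set $S'$ contains at most half, and at least half minus two. This gives the second property.

For $y\in S'$, define $\varphi(y)=\psi(y)/\lambda(\psi(y))$. This is a point of the plane $\lambda=1$, which we identify with $\mathbb{R}^2$. By linear independence, $\varphi$ is injective and no three points of $\varphi(S')$ are collinear.

Finally, let $y_1,y_2,y_3\in S'$, and suppose that the simplex spanned by $F\cup\{y_1,y_2,y_3\}$ contains another point $y\in S$. By general position, $y$ is in the interior of the simplex. Since $\psi$ is affine and vanishes on $F$, we have $\psi(y)=\sum_{i=1}^3\alpha_i\psi(y_i)$ with all $\alpha_i>0$. Therefore, $y\in S'$, and $\varphi(y)$ is in the interior of $\conv(\varphi(y_1),\varphi(y_2),\varphi(y_3))$. This proves the third property.
\end{proof}

\begin{theorem}
Let $d\geq 2$ and $2\leq j\leq d$. There exist positive constants $K_1$, $K_2$, and $N_0$, depending only on $d$, such that if $b\geq N_0$ and $r\geq\frac{3}{4}b$, then
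\[K_1\,r^{j-1}b^{\,d+1-j}\leq f_{d,j}(r,b)\leq K_2\,r^{j-1}b^{\,d+1-j}.\]
\label{simplices_theorem}
\end{theorem}

\begin{proof}
We begin with the lower bound. If $d=2$, then $j=2$, and Theorem~\ref{planar_theorem} gives at least $\frac{1}{6}b(\frac{r}{3}-1)$ triangles, since $b\leq\frac{4}{3}r$.

Now suppose $d\geq 3$. Choose a set $F\subseteq S$ consisting of $j-2$ red points and $d-j$ blue points, and apply Lemma~\ref{projection_lemma}. For sufficiently large $N_0$ we have $r'\geq 2$, $b'\geq b/3$, and
\[3r'-2b'-1\geq\tfrac{3}{2}r-b-\tfrac{3}{2}d-7\geq\tfrac{1}{6}r-\tfrac{3}{2}d-7\geq\tfrac{1}{7}r.\]
Give each point $\varphi(y)$ the color of $y$. By Theorem~\ref{planar_theorem}, $\varphi(S')$ has at least $rb/126$ empty triangles with two red vertices and one blue vertex. Each of them yields a different empty simplex of $S$, which has exactly $j$ red vertices and includes $F$ among its vertices. A given simplex arises from at most $\binom{d+1}{3}$ choices of $F$. Therefore,
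\[f_{d,j}(r,b)\geq\binom{d+1}{3}^{-1}\binom{r}{j-2}\binom{b}{d-j}\frac{rb}{126}\geq K_1\,r^{j-1}b^{\,d+1-j}.\]

For the upper bound, let $N=r+b\leq\frac{7}{3}r$. By~\cite{Barany1987}, there is a set of $N$ points in general position in $\mathbb{R}^d$ with $O(N^d)$ empty simplices. Color a uniformly random set of $b$ of these points blue, and color the others red. A given simplex has exactly $d+1-j$ blue vertices with probability at most $\binom{d+1}{j}(b/N)^{d+1-j}$. Hence, some coloring has $O(N^{j-1}b^{\,d+1-j})=O(r^{j-1}b^{\,d+1-j})$ empty simplices with exactly $j$ red vertices.
\end{proof}

\begin{corollary}
Fix $d\geq 2$.
\begin{enumerate}
\item For every $1\leq j\leq d$, we have $f_{d,j}(n,n)=\Theta(n^d)$. In particular, $n$ red and $n$ blue points in general position in $\mathbb{R}^3$ determine $\Omega(n^3)$ empty tetrahedra with two vertices of each color.
\item For every $2\leq j\leq d-1$ and all sufficiently large $r$ and $b$,
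\[f_{d,j}(r,b)=\Theta\!\left(\frac{r^{j}\,b^{\,d+1-j}}{\max(r,b)}\right).\]
\end{enumerate}
\label{simplices_corollary}
\end{corollary}

\begin{proof}
Exchanging the colors shows that $f_{d,j}(r,b)=f_{d,d+1-j}(b,r)$. The first part is Theorem~\ref{simplices_theorem} when $j\geq 2$, and the case $j=1$ is equivalent to the case $j=d$. In the second part, both $j$ and $d+1-j$ lie between $2$ and $d$. Thus, we may apply Theorem~\ref{simplices_theorem} to $f_{d,j}(r,b)$ if $r\geq b$, and to $f_{d,d+1-j}(b,r)$ otherwise.
\end{proof}

Two questions about the planar case remain. The first is to find the correct constant in Corollary~\ref{planar_corollary}, where we do not expect $1/6$ to be optimal. The second concerns sets with a large blue majority. Theorem~\ref{planar_theorem} gives the correct order $\Theta(rb)$ when $b\leq(\frac{3}{2}-\varepsilon)r$ for a fixed $\varepsilon>0$ and $r$ is large. It gives no information when $b\geq\frac{3}{2}r$, because our count of links then no longer forces two of them to be opposite. In that range we do not improve on the $\Omega(r^{3/2})$ bound of~\cite{Chao2024}, and it would be interesting to know whether $f_{2,2}(r,b)=\Omega(r^2)$ for all $b\geq r$.

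\end{document}
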